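\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Angle sums by double counting]{Angle sums of Schl\"afli orthoschemes\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
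\keywords{Schl\"afli orthoschemes, tangent cones, conic intrinsic volumes, Stirling numbers, Weyl chambers}
\subjclass[2020]{Primary: 52A55, 11B73. Secondary: 52B45, 60D05}

\begin{abstract}
Godland and Kabluchko proved that, for the $n$-dimensional Schl\"afli orthoschemes of types $A$ and $B$, the $k$-th conic intrinsic volumes of the tangent cones at the $j$-faces add up to
\[
\frac{j!}{n!}\stirling{n+1}{k+1}\stirlingsec{k+1}{j+1}.
\]
We give a short proof that covers both types at once. Reordering the edges of a closed polygon through the vertices produces $n!$ congruent copies of the orthoscheme. By a double count, the indicator functions of their tangent cones add up to a combination of indicator functions of linear subspaces, and the formula is read off from the dimensions of these subspaces. The formulas for Weyl chambers and for products follow as a corollary.
\end{abstract}

\maketitle

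\section{Introduction}

The Schl\"afli orthoschemes of types $B$ and $A$ are the $n$-dimensional simplices
\begin{align*}
K_n^B&=\{x\in\R^n: 1\ge x_1\ge\ldots\ge x_n\ge 0\},\\
K_n^A&=\{x\in\R^{n+1}: x_1\ge\ldots\ge x_{n+1},\ x_1-x_{n+1}\le 1,\ x_1+\ldots+x_{n+1}=0\}.
\end{align*}
Their classical intrinsic volumes were found by Gao and Vitale~\cite{GV} and by Gao~\cite{Gao}, in work on Brownian motion and the Brownian bridge.

For a polyhedral set $P$, write $\cF_j(P)$ for the set of its $j$-faces, $T_F(P)$ for its tangent cone at a face $F$, and
\[
S_{j,k}(P):=\sum_{F\in\cF_j(P)}\upsilon_k(T_F(P)),
\]
where $\upsilon_k$ is the $k$-th conic intrinsic volume. Godland and Kabluchko~\cite[Theorem~3.1]{GK} proved that
\begin{equation}\label{eq:intro}
S_{j,k}(K_n^A)=S_{j,k}(K_n^B)=\frac{j!}{n!}\stirling{n+1}{k+1}\stirlingsec{k+1}{j+1},
\end{equation}
with Stirling numbers of the first and second kind on the right. The cases $k=n$ and $k=j$ give the sums of the internal and of the external angles at the $j$-faces.

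The proof in~\cite{GK} describes the tangent cones as products of Weyl chambers, separately for the two types. It then inserts the intrinsic volumes of the chambers, known from~\cite{KVZa}, and extracts coefficients from a generating function. A second proof in the same paper goes through internal and external angles and uses the formulas of Sparre Andersen. Kabluchko and Marynych~\cite[Section~7]{KM} revisited the analogous sum for the chamber of type $A$ by way of the Lah distribution. One can also obtain~\eqref{eq:intro} from a theorem of Godland, Kabluchko and Zaporozhets~\cite[Section~4.3]{GKZ} on convex hulls of random walks, which rests on the expected face numbers computed in~\cite{KVZb} by means of hyperplane arrangements.

In this note we derive~\eqref{eq:intro} from one identity between indicator functions, Proposition~\ref{prop:main}, which is proved by counting the cones that contain a given point. The proof computes no angle, and it uses neither generating functions nor the intrinsic volumes of Weyl chambers. The type enters only through the choice of a basis. All we need to know about $\upsilon_k$ is its value on subspaces and the standard fact that it respects linear relations between indicator functions. We include a proof of that fact as well.

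The argument builds on the following ideas. Closing a walk by an extra step and reshuffling all steps is a device of Kabluchko, Vysotsky and Zaporozhets~\cite[Section~1.5]{KVZb}. Deducing angle relations from identities for indicator functions is a classical method; see Schneider~\cite{Sch}. Closest to our count is an observation of Bolotin and Zaporozhets~\cite[Remark~2.3]{BZb}: a point lies in as many closed chambers of a reflection group as there are group elements fixing it. This explains their permutation-averaging identity for valuations on polytopes~\cite{BZa}. That identity does not apply directly to $S_{j,k}$, which in general is not a valuation. What we add is to cut the closed polygon at the vertices of a face and to use their observation on each piece. This accounts for all tangent cones together and produces both Stirling numbers in~\eqref{eq:intro}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the results and reduces~\eqref{eq:intro} to Proposition~\ref{prop:main}. The remaining proofs are in Section~\ref{sec:proofs}.

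\section{Preliminaries}\label{sec:prelim}

\subsection{Tangent cones and conic intrinsic volumes}

Let $V$ be an $n$-dimensional Euclidean space. If $F$ is a face of a polyhedral set $P\subset V$ and $p$ is any point of its relative interior $\relint F$, then
\[
T_F(P):=\{z\in V: p+\varepsilon z\in P\text{ for some }\varepsilon>0\}.
\]
Let $g$ be a standard Gaussian vector in $V$, and let $\Pi_C(g)$ be the point of a polyhedral cone $C\subset V$ nearest to $g$. The \emph{conic intrinsic volumes} of $C$ are
\[
\upsilon_k(C):=\sum_{F\in\cF_k(C)}\PP[\Pi_C(g)\in\relint F].
\]
They are invariant under isometries and do not depend on the ambient space; see~\cite{AL} for background. A linear subspace $L$ is its own only face, so
\begin{equation}\label{eq:subspace}
\upsilon_k(L)=1\ \text{ if }\dim L=k,\qquad \upsilon_k(L)=0\ \text{ otherwise}.
\end{equation}
We write $\ind_C$ for the indicator function of $C$.

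\begin{lemma}\label{lem:linear}
If polyhedral cones $C_1,\ldots,C_m\subset V$ and real numbers $a_1,\ldots,a_m$ satisfy $\sum_i a_i\ind_{C_i}=0$ everywhere on $V$, then $\sum_i a_i\upsilon_k(C_i)=0$ for every $k$.
\end{lemma}

This is the valuation property of $\upsilon_k$ in its linear form; see~\cite[Section~6.5]{SW} and~\cite{Gro}. A proof is recalled in Section~\ref{sec:linear}.

\subsection{Stirling numbers}

Among the permutations of an $n$-element set, $\stirling nk$ have exactly $k$ cycles. Among its partitions into non-empty blocks, $\stirlingsec nk$ have exactly $k$ blocks. These definitions are all that the proof of~\eqref{eq:intro} uses.

For Corollary~\ref{cor:chambers} we also need the $r$-Stirling numbers~\cite{Bro}. With $h:=-\log(1-x)$, they are given by
\begin{equation}\label{eq:rstirling}
\sum_{n\ge0}\stirling{n+r}{k+r}_r\frac{x^n}{n!}=e^{rh}\,\frac{h^k}{k!},
\qquad
\sum_{k\ge0}\stirlingsec{k+r}{j+r}_r\frac{s^k}{k!}=e^{rs}\,\frac{(e^s-1)^j}{j!}.
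\end{equation}
For $r=0$ and $r=1$ they are the ordinary Stirling numbers.

\section{Main results}\label{sec:main}

\subsection{Schl\"afli orthoschemes and closed polygons}\label{sec:polygons}

Fix a basis $w_1,\ldots,w_n$ of $V$ and put $w_0:=-(w_1+\ldots+w_n)$. For a permutation $\sigma\in\Sym(n)$ of $\{1,\ldots,n\}$, define the simplex
\[
K_\sigma:=\conv\{p_0,\ldots,p_n\},\qquad p_0:=0,\quad p_i:=w_{\sigma(1)}+\ldots+w_{\sigma(i)}.
\]
The closed polygon $p_0,p_1,\ldots,p_n,p_0$ has the edge vectors $w_{\sigma(1)},\ldots,w_{\sigma(n)},w_0$. We label its edges by their indices in $I:=\{0,1,\ldots,n\}$. As $\sigma$ varies, every cyclic order of these labels occurs exactly once.

Both orthoschemes have the form $K_{\mathrm{id}}$. In terms of the standard unit vectors $e_i$, take, for $1\le i\le n$,
\begin{align*}
w_i&=e_i &&\text{in }V=\R^n &&\text{for }K_n^B,\\
w_i&=e_i-\tfrac1{n+1}(1,\ldots,1) &&\text{in }V=\{x\in\R^{n+1}:x_1+\ldots+x_{n+1}=0\} &&\text{for }K_n^A.
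\end{align*}
In either case, a permutation of the first $n$ coordinates is an isometry of $V$ sending each $w_i$ to $w_{\sigma(i)}$. Hence all $n!$ simplices $K_\sigma$ are congruent to the orthoscheme.

\subsection{Sums of conic intrinsic volumes}

\begin{theorem}[Godland and Kabluchko]\label{thm:main}
For all $n\ge0$ and $j,k\in\{0,\ldots,n\}$,
\[
\sum_{F\in\cF_j(K_n^A)}\upsilon_k(T_F(K_n^A))
=\sum_{F\in\cF_j(K_n^B)}\upsilon_k(T_F(K_n^B))
=\frac{j!}{n!}\stirling{n+1}{k+1}\stirlingsec{k+1}{j+1}.
\]
\end{theorem}

The theorem in turn determines the corresponding sums for the Weyl chambers
\[
A^{(n)}:=\{x\in\R^n:x_1\ge\ldots\ge x_n\},\qquad
B^{(n)}:=\{x\in\R^n:x_1\ge\ldots\ge x_n\ge0\},
\]
where $A^{(0)}=B^{(0)}=\{0\}$, and for products. We thus recover \cite[Theorems~3.3, 3.5 and~3.6]{GK}. Square brackets below denote the coefficient of a monomial.

\begin{corollary}\label{cor:chambers}
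Let $P_n=A^{(n)}$ and $r=0$, or $P_n=B^{(n)}$ and $r=1/2$, or $P_n=K_n^A$ and $r=1$, or $P_n=K_n^B$ and $r=1$. Then
\begin{align*}
S_{j,k}(P_n)&=\frac{j!}{n!}\stirling{n+r}{k+r}_r\stirlingsec{k+r}{j+r}_r,\\
S_{j,k}(P_{n_1}\times\ldots\times P_{n_m})&=\big[u^jt^kx_1^{n_1}\cdots x_m^{n_m}\big]\prod_{i=1}^m\frac{(1-x_i)^{-r(t+1)}}{1-u\big((1-x_i)^{-t}-1\big)}.
\end{align*}
\end{corollary}

\subsection{Method of proof of Theorem~\ref{thm:main}}

The linear map
\[
W:\R^I\to V,\qquad Wy:=y_0w_0+\ldots+y_nw_n,
\]
is onto, and its kernel is the line of constant vectors. For a permutation $\tau\in\Sym(I)$, let $c(\tau)$ be its number of cycles and put
\[
L_\tau:=W\big(\{y\in\R^I: y\circ\tau=y\}\big).
\]
The space in braces consists of the vectors that are constant on each cycle of $\tau$. It has dimension $c(\tau)$ and contains $\ker W$. Therefore
\begin{equation}\label{eq:Ltau}
\dim L_\tau=c(\tau)-1,\qquad\text{and}\qquad Wy\in L_\tau\iff y\circ\tau=y.
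\end{equation}

\begin{proposition}\label{prop:main}
For every basis $w_1,\ldots,w_n$ and every $j\in\{0,\ldots,n\}$, we have everywhere on $V$
\begin{equation}\label{eq:key}
\sum_{\sigma\in\Sym(n)}\ \sum_{F\in\cF_j(K_\sigma)}\ind_{T_F(K_\sigma)}
=j!\sum_{\tau\in\Sym(I)}\stirlingsec{c(\tau)}{j+1}\ind_{L_\tau}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:main}]
By Lemma~\ref{lem:linear}, we may replace each indicator function in~\eqref{eq:key} by $\upsilon_k$ of the corresponding cone. By~\eqref{eq:subspace} and~\eqref{eq:Ltau}, only the permutations with $k+1$ cycles remain on the right, and there are $\stirling{n+1}{k+1}$ of them. Thus
\[
\sum_{\sigma\in\Sym(n)}S_{j,k}(K_\sigma)=j!\stirling{n+1}{k+1}\stirlingsec{k+1}{j+1}.
\]
For either basis of Section~\ref{sec:polygons} the $n!$ terms on the left are equal. Divide by $n!$.
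\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:main}}

Fix $y\in\R^I$. We count the pairs $(\sigma,F)$ with $F\in\cF_j(K_\sigma)$ and $Wy\in T_F(K_\sigma)$.

\medskip\noindent
\textsc{Step 1: Cutting the polygon.}
Put $\sigma(0):=0$ and read the index $i$ modulo $n+1$. Then $w_{\sigma(i)}=p_i-p_{i-1}$ for all $i$, so
\[
Wy=\sum_{i=0}^n\big(y_{\sigma(i)}-y_{\sigma(i+1)}\big)\,p_i.
\]
These coefficients add up to zero, so they are the rates at which the barycentric coordinates of a point change as it moves in the direction $Wy$. On $\relint F$, the vanishing barycentric coordinates are exactly those of the vertices outside $F$. Hence
\begin{equation}\label{eq:tangent}
Wy\in T_F(K_\sigma)\iff y_{\sigma(i)}\ge y_{\sigma(i+1)}\ \text{ whenever }p_i\notin F.
\end{equation}

Cut the polygon at the $j+1$ vertices of $F$. The edge labels along the resulting arcs form a partition of $I$ into $j+1$ non-empty \emph{lists}, that is, linearly ordered blocks. Since $p_i$ joins the edges $\sigma(i)$ and $\sigma(i+1)$, condition~\eqref{eq:tangent} says that $y$ is non-increasing along each list.

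Conversely, $j+1$ lists partitioning $I$ can be joined into a circle in $j!$ ways. The circle, read from the label $0$, determines $\sigma$, and the joints determine $F$. So the left-hand side of~\eqref{eq:key} at $Wy$ equals $j!\,N$, where $N$ is the number of partitions of $I$ into $j+1$ lists along each of which $y$ is non-increasing.

\medskip\noindent
\textsc{Step 2: From lists to cycles.}
Suppose that $y$ takes its distinct values on a block $D\subset I$ with multiplicities $m_1,m_2,\ldots$. There are $m_1!\,m_2!\cdots$ ways to list $D$ so that $y$ is non-increasing, and there are equally many permutations of $D$ that preserve $y$. Hence $N$ is also the number of pairs $(\pi,\tau)$, where $\pi$ is a partition of $I$ into $j+1$ blocks and $\tau\in\Sym(I)$ maps each block to itself and satisfies $y\circ\tau=y$.

Now choose $\tau$ first. To choose $\pi$ is then to partition the set of cycles of $\tau$ into $j+1$ classes. Together with~\eqref{eq:Ltau}, this gives
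\[
N=\sum_{\tau:\ y\circ\tau=y}\stirlingsec{c(\tau)}{j+1}
=\sum_{\tau\in\Sym(I)}\stirlingsec{c(\tau)}{j+1}\ind_{L_\tau}(Wy).
\]
Since $W$ is onto, this proves~\eqref{eq:key}. \qed

\subsection{Proof of Lemma~\ref{lem:linear}}\label{sec:linear}

The argument is standard. It combines Hadwiger's construction of the Euler characteristic~\cite{Had} with the Gaussian form of the conic Steiner formula; see~\cite{AL}.

We first claim that if $Q_1,\ldots,Q_m\subset\R^n$ are compact convex sets with $\sum_ia_i\ind_{Q_i}=0$, then the $a_i$ with $Q_i\ne\varnothing$ add up to zero. This is clear for $n=0$. For $n\ge1$, let $J_i$ be the projection of $Q_i$ to the first axis. Induction, applied in each hyperplane $x_1=s$, shows that $f:=\sum_ia_i\ind_{J_i}$ vanishes identically. Each non-empty $J_i$ is a compact interval and contributes exactly $a_i$, at its right endpoint, to $\sum_s(f(s)-f(s+))=0$. The claim follows.

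Apply the claim to the intersections of the $C_i$ with the closed ball of radius $\rho>0$ centred at $g$, and take expectations. This gives
\begin{equation}\label{eq:dist}
\sum_ia_i\,\PP[\dist(g,C_i)\le\rho]=0.
\end{equation}
Given a $k$-face $F$ of a polyhedral cone $C$, write $g=g'+g''$ with $g'\in\lin F$ and $g''\perp\lin F$. The event $\Pi_C(g)\in\relint F$ occurs exactly when $g'\in\relint F$ and $\langle g'',z\rangle\le0$ for all $z\in C$, and then $\dist(g,C)=|g''|$. This event depends only on $g'$ and on the direction of $g''$, so it is independent of $|g''|$. Summing over all faces yields
\[
\PP[\dist(g,C)\le\rho]=\sum_{k=0}^n\upsilon_k(C)\,q_{n-k}(\rho),
\]
where $q_d(\rho)$ is the standard Gaussian measure of the centred ball of radius $\rho$ in $\R^d$, and $q_0=1$. As $\rho\downarrow0$, the function $q_d$ has exact order $\rho^d$. So $q_0,\ldots,q_n$ are linearly independent, and comparing their coefficients in~\eqref{eq:dist} proves the lemma. \qed

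\subsection{Proof of Corollary~\ref{cor:chambers}}

Faces, tangent cones and nearest-point maps of an orthogonal product are formed factor by factor. Hence the polynomials $\sum_k\upsilon_k(C)t^k$ and $\sum_{j,k}S_{j,k}(P)u^jt^k$ are multiplicative under products. Define the formal power series
\[
a:=\sum_{l\ge1}\sum_k\upsilon_k(A^{(l)})\,t^kx^l,\qquad
b:=\sum_{l\ge0}\sum_k\upsilon_k(B^{(l)})\,t^kx^l.
\]

Each of $A^{(n)}$, $B^{(n)}$ and $K_n^B$ is defined by a chain of inequalities. Its tangent cone at a $j$-face is obtained by deleting the inequalities that are strict in the relative interior of the face and making the others homogeneous. As noted in~\cite{GK}, the chain then breaks, up to isometry, into $j$ chambers of type $A$ of positive dimension and $2r$ chambers of type $B$, possibly of dimension zero. Every sequence of such dimensions with sum $n$ occurs once. For these three families we therefore have
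\begin{equation}\label{eq:ab}
\sum_{n,k}S_{j,k}(P_n)\,t^kx^n=a^jb^{2r}.
\end{equation}
On the other hand, \eqref{eq:rstirling} with $s=th$ gives
\begin{equation}\label{eq:gf}
\sum_{n,k}\frac{j!}{n!}\stirling{n+r}{k+r}_r\stirlingsec{k+r}{j+r}_rt^kx^n=e^{r(t+1)h}(e^{th}-1)^j.
\end{equation}

By Theorem~\ref{thm:main}, the series~\eqref{eq:ab} and~\eqref{eq:gf} agree for $K_n^B$, where $r=1$. The case $j=0$ gives $b=e^{(t+1)h/2}$, since $b$ has constant term $1$. The case $j=1$ then gives $a=e^{th}-1$. So the two series also agree for $r=0$ and $r=1/2$. Together with Theorem~\ref{thm:main}, this proves the first formula for all four families.

Multiplying~\eqref{eq:gf} by $u^j$, summing over $j$ and using $e^h=(1-x)^{-1}$ gives the second formula for $m=1$. The general case follows by multiplicativity. \qed

\end{document}
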